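\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Quadratic relations between sign matrices]{Sharp exponents for quadratic relations between random sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
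\subjclass[2020]{Primary 15B52; Secondary 15A24, 15A27, 11H06, 05A16, 60B20}
\keywords{random sign matrix, quadratic matrix equation, commuting matrices, normal matrix, reverse Minkowski theorem}

\begin{document}

\begin{abstract}
Let $M_1,\dots,M_k$ be independent random $n\times n$ sign matrices, with $n$ even. We prove that every fixed system of relations $\sum c_{st}M_sM_t=0$ with rational coefficients holds with probability
\[
        2^{-(k-\lambda+o(1))n^2},
\]
where $\lambda$ is the value of an explicit optimization problem over subspaces of $\Q^k$. For pairwise commutation, $\lambda=\max(1,k/4)$. The formula comes from a structure theorem that also allows transposes, linear terms and arbitrary right-hand sides: the bounded integer solutions of any quadratic matrix system lie on $2^{o(n^2)}$ affine subspaces consisting entirely of solutions. Our bound on the number of subspaces is uniform in the size $T$ of the entries, and its exponent has the optimal order for $T\geq\log n$. We also show that all but $2^{\theta n^2}$ normal sign matrices have a positive proportion of their eigenvalues on an algebraic curve of degree at most $2/\theta$.
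\end{abstract}
\maketitle

\section{Introduction}

A $k$-tuple $\bM=(M_1,\dots,M_k)$ of rational $n\times n$ matrices can be read as one array of vectors $\bM_{ij}\in\Q^k$. Given a bilinear map $b:\Q^k\times\Q^k\to\Q^r$, we multiply two arrays by the rule
\[
        b(\bM,\bM')_{il}:=\sum_{j=1}^n b(\bM_{ij},\bM'_{jl}).
\]
Then $b(\bM,\bM)=0$ is the general system of $r$ relations $\sum_{s,t}c_{st}M_sM_t=0$. For a finite nonempty set $S\subset\Z$, the quantity of interest is
\[
        Z_n(C):=\#\{\bM\in(S^{n\times n})^k:b(\bM,\bM)=C\}.
\]
When $S=\{\pm1\}$, the ratio $Z_n(0)/2^{kn^2}$ is the probability that $k$ independent random sign matrices satisfy the relations. Any two matrices of the form
$\left(\begin{smallmatrix}X&-X\\X&-X\end{smallmatrix}\right)$
have product zero, so for even $n$ this probability is at least $2^{-3kn^2/4}$, whatever $b$ is.

The model question of this kind is normality, $MM^T=M^TM$. Deneanu and Vu \cite{DV} conjectured that it has probability $2^{-(1/2+o(1))n^2}$, and Young \cite{Young} proved this, with error $O(n)$ in the exponent, by a reduction modulo $4$ designed for that equation. Here we treat all quadratic equations at once.

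Call a pair $(P,P')$ of subspaces of $\Q^k$ \emph{admissible} if $b(P,P')=0$. For a subspace $U\subset\Q^k$, put
\[
        \nu_S(U):=\max_{a\in\Q^k}|S^k\cap(a+U)|.
\]
Define
\begin{equation}\label{eq:lambda}
        \lambda_S(b):=\sup\ \mathbb E\log_2\nu_S(P_1'\cap P_2),
\end{equation}
where $(P_1,P_1')$ and $(P_2,P_2')$ are independent admissible pairs with a common finitely supported law, and the supremum is over that law.

\begin{theorem}\label{thm:main}
For every $b$ and $S$,
\[
        \max_C Z_n(C)=2^{(\lambda_S(b)+o(1))n^2}.
\]
If $S=-S$, and in particular for sign matrices, then as $n\to\infty$ through even values,
\[
        Z_n(0)=2^{(\lambda_S(b)+o(1))n^2}.
\]
\end{theorem}

The parity condition is needed, since the square of a sign matrix of odd order has odd entries. The problem \eqref{eq:lambda} does not involve $n$ and can often be solved by hand.

\begin{corollary}\label{cor:examples}
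Fix $k$, and let $M_1,\dots,M_k$ be independent and uniform in $\{\pm1\}^{n\times n}$, with $n$ even. Then
\begin{align*}
 \mathbb P(M_sM_t=M_tM_s\text{ for all }s,t)&=2^{-(\min(k-1,\,3k/4)+o(1))n^2},\\
 \mathbb P(M_1^2+\dots+M_k^2=0)&=2^{-(3k/4+o(1))n^2}.
\end{align*}
\end{corollary}

Theorem~\ref{thm:main} rests on a description of the solution set that holds for more general equations. By a \emph{quadratic system} we mean a finite list $p$ of noncommutative polynomials of degree at most $2$, with rational coefficients, in $M_1,\dots,M_k$ and their transposes. Write $p_2(\Delta,\Delta')$ for the degree-two part of $p$, with the left factor of each monomial evaluated at the tuple $\Delta$ and the right factor at $\Delta'$.

\begin{theorem}\label{thm:cover}
For every quadratic system $p$ there is a constant $c$ such that the following holds for all integers $n\geq3$, $T\geq1$ and every right-hand side $C$. The integer solutions of $p(\bM)=C$ with entries in $[-T,T]$ are covered by at most
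\begin{equation}\label{eq:cover}
        \exp\left(c\,n^2\,\frac{\log(2T)\,\log(T\log n)}{\log(nT)}\right)
\end{equation}
real affine subspaces, all of whose points are solutions. If $V$ is the direction space of one of them, then $p_2(\Delta,\Delta')=0$ for all $\Delta,\Delta'\in V$.
\end{theorem}

For fixed $T$, the number \eqref{eq:cover} is $2^{o(n^2)}$. Thus, on the scale $n^2$, the number of solutions is governed by the affine subspaces lying in the variety, however large the variety itself may be. For $T\geq\log n$ the bound is optimal apart from the value of $c$; see Remark~\ref{rem:optimal}.

For normality, Theorem~\ref{thm:cover} shows how the count depends on the spectrum. Identify $\mathbb C$ with $\R^2$. If $M$ has eigenvalues $z_1,\dots,z_n$, listed with multiplicity, set
\[
        \ell(M):=\sup_G\frac1{\deg G}\sum_{i=1}^n\ord_{z_i}G,
\]
where $G$ runs over nonconstant polynomials in $\R[x,y]$ and $\ord$ is the order of vanishing. This is the largest number of eigenvalues that a curve can carry per unit of degree. It is at most $n$, with equality for symmetric matrices.

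\begin{theorem}\label{thm:normal}
Fix a finite nonempty set $S\subset\Z$. Uniformly in $0<\theta\leq1$,
\[
 \#\{M\in S^{n\times n}:MM^T=M^TM,\ \ell(M)\leq\theta n\}\leq |S|^{\theta n^2/2}\,2^{o(n^2)}.
\]
Conversely, for every fixed integer $q\geq1$ and $n$ divisible by $q$, at least $2^{(1/(2q)-o(1))n^2}$ normal sign matrices satisfy $\ell(M)\leq(1/q+o(1))n$.
\end{theorem}

The endpoint $\theta=1$ is the Deneanu--Vu exponent, with a weaker error term than Young's. Small $\theta$ reveals a difference between discrete and continuous normal matrices. In the Gaussian normal matrix model the eigenvalues fill a disk \cite{Chafai}, whereas only $2^{o(n^2)}$ normal sign matrices can behave in this way (Corollary~\ref{cor:curves}).

\subsection{Context}
Odlyzko \cite{Odlyzko} observed that an affine space of dimension $d$ contains at most $|S|^d$ points with coordinates in $S$. Deneanu and Vu \cite{DV} applied this row by row. Ferber, Jain and Zhao \cite{FJZ} improved on it with Hal\'asz-type inequalities, gaining in the exponent for normal and for Hadamard matrices. A second approach is to count over a finite field, as in \cite{Young}. For example, the case $k=2$ of the commutation formula above also follows from the enumeration of Feit and Fine \cite{FF}. The opposite regime, with $n$ fixed and $T\to\infty$, is studied for commuting pairs by Browning, Sawin and Wang \cite{BSW}.

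Our main external input is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}. We apply it to extremal sublattices, which come from the canonical filtration of Stuhler and Grayson \cite{Grayson}. The closest earlier use of these tools is OpenAI's work on the singularity of symmetric sign matrices \cite{OpenAI}. That paper counts short vectors modulo a determinant-minimizing sublattice, and approximates all subspaces of small height, in rank distance, by a short list. The material of Section~\ref{sec:heights} appears there in essentially the same form. The greedy selection in Section~\ref{sec:cover} follows the fingerprint method of Kleitman and Winston \cite{KW}.

Three questions remain open. For bounded $T$, the exponent in \eqref{eq:cover} exceeds our lower bound by a factor $\log\log n$. We have no general formula like \eqref{eq:lambda} for relations involving transposes. Finally, we prove nothing about equations of degree three or more.

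\subsection{Proof overview}
Every quadratic system can be written as a single equation $XY=C$ between block matrices. We divide the solutions into few classes, each with a subspace $W$ such that, within the class, the rows of $X$ move only along $W$ and the columns of $Y$ move only along $W^\perp$. The product $XY$ is then an affine function on each class.

To find $W$, we reveal columns of $Y$ one at a time, and each revealed column $y$ stretches the Euclidean metric in the direction of $y$. A potential measures how dense a sublattice of the integer lattice can be in the current metric. We continue while some column lowers the potential by a fixed multiple of $\log n$. For bounded $T$ this stops after $o(n)$ steps, and we let $W$ be an extremal subspace. The reverse Minkowski theorem is then used twice. In the quotient by $W$, it leaves few possibilities for each row of $X$. In the dual of the lattice in $W$, it leaves few possibilities for each column of $Y$.

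The remaining arguments are linear algebra inside one affine space of solutions. Echelon forms of its row and column spaces, taken in opposite orders, produce the admissible pairs in \eqref{eq:lambda}. For normal matrices, the affine space produces a determinantal curve that vanishes to high order on the spectrum.

\section{Heights and extremal subspaces}\label{sec:heights}

A lattice is a discrete subgroup of a Euclidean space, and its determinant is its covolume in its own span. We call a lattice \emph{sparse} if every nonzero sublattice, of any rank, has determinant at least $1$. In particular its nonzero vectors have length at least $1$.

\begin{theorem}[{\cite[Theorem 1.2]{RSD}}]
If $\cL$ is a sparse lattice of rank at most $m$, then
\[
        \sum_{v\in\cL}\exp\bigl(-100\pi(\log m+2)^2|v|^2\bigr)\leq\frac32.
\]
\end{theorem}

We only need the consequence
\begin{equation}\label{eq:RM}
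        \#\{v\in\cL:|v|\leq R\}\leq\tfrac32\exp\bigl(100\pi(\log m+2)^2R^2\bigr).
\end{equation}

Let $Q$ be a quadratic form on $\R^m$ with $Q(x)\geq|x|^2$ for all $x$. For a rational subspace $W$, let $\Lambda_W=W\cap\Z^m$. Let $h_Q(W)$ be the logarithm of the determinant of $\Lambda_W$ in the metric $Q$, with $h_Q(0)=0$. Quotients and duals always carry the metrics induced by $Q$.

The wedge product of a basis of $\Lambda_W$ is a nonzero integer vector that determines $W$, and its standard length is at most $e^{h_Q(W)}$. Hence $h_Q\geq0$, and only finitely many $W$ have height below a given bound. The height is submodular (see \cite[Section 1]{Grayson}):
\begin{equation}\label{eq:submodular}
        h_Q(W\cap W')+h_Q(W+W')\leq h_Q(W)+h_Q(W').
\end{equation}
For rational $U\subset W$, the quotient $\Lambda_W/\Lambda_U$ has determinant $e^{h_Q(W)-h_Q(U)}$. Its dual is the annihilator $\Gamma_U$ of $U$ in $\Lambda_W^*=\operatorname{Hom}(\Lambda_W,\Z)$. Thus
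\begin{equation}\label{eq:annihilator}
        \rank\Gamma_U=\dim W-\dim U,\qquad
        \log\det\Gamma_U=h_Q(U)-h_Q(W).
\end{equation}

For $K>0$, define
\[
        \phi_{Q,K}(W):=K\dim W-h_Q(W),\qquad
        \Phi_K(Q):=\max_W\phi_{Q,K}(W).
\]
The maximum exists, and $0\leq\Phi_K(Q)\leq Km$. A subspace attaining it is called \emph{$K$-extremal} for $Q$.

\begin{lemma}\label{lem:extremal}
If $W$ is $K$-extremal for $Q$, then the rescaled lattices $e^{-K}(\Z^m/\Lambda_W)$ and $e^K\Lambda_W^*$ are sparse.
\end{lemma}

\begin{proof}
It suffices to check primitive sublattices. Those of $\Z^m/\Lambda_W$ are the lattices $\Lambda_{W'}/\Lambda_W$ with $W'\supset W$, and extremality gives
\[
        h_Q(W')-h_Q(W)\geq K(\dim W'-\dim W).
\]
Those of $\Lambda_W^*$ are the lattices $\Gamma_U$ with $U\subset W$. Extremality and \eqref{eq:annihilator} give $\log\det\Gamma_U\geq-K\rank\Gamma_U$.
\end{proof}

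\section{Light vectors}\label{sec:light}

In this section $m$ exceeds a large absolute constant, $T$ is an integer with $1\leq T\leq m^{1/100}$, and
\begin{equation}\label{eq:parameters}
        K=\log(T\log^2m),\qquad L=\tfrac1{10}\log m.
\end{equation}
Note that $\log^2m\leq e^K\leq m^{1/50}$.

We regard $y\in\Z^m$ as the functional $x\mapsto\langle x,y\rangle$ given by the standard inner product, and put
\[
        Q_y(x):=Q(x)+\langle x,y\rangle^2.
\]
Let $\|y\|_U$ be the norm, dual to $Q$, of the restriction $y|_U$. The formula for the determinant of a rank-one update gives
\begin{equation}\label{eq:update}
        h_{Q_y}(U)=h_Q(U)+\tfrac12\log\bigl(1+\|y\|_U^2\bigr).
\end{equation}
Say that $y$ is \emph{light} for $Q$ if
\[
        \Phi_{2K}(Q_y)\geq\Phi_{2K}(Q)-L.
\]
Lightness is measured at level $2K$, while the next lemma concerns a subspace that is extremal at level $K$. The gap between the two levels is what bounds the codimension $d$ in its proof.

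\begin{lemma}\label{lem:light}
Let $W$ be $K$-extremal for $Q$. As $y$ ranges over the light vectors in $\Z^m\cap[-T,T]^m$, the restriction $y|_W$ takes at most $\exp(m^{1/3})$ values.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{Q,2K}$ and $\Phi=\Phi_{2K}(Q)$. Let $y$ be light, and let $W'$ be $2K$-extremal for $Q_y$. By \eqref{eq:update},
\[
        \phi(W')-\tfrac12\log\bigl(1+\|y\|_{W'}^2\bigr)\geq\Phi-L.
\]
Since $\phi(W')\leq\Phi$, we obtain both $\|y\|_{W'}\leq e^L$ and $\phi(W')\geq\Phi-L$.

Put $U=W\cap W'$ and $d=\dim W-\dim U$. Then $\|y\|_U\leq e^L$, and \eqref{eq:submodular} gives
\[
        \phi(U)\geq\phi(W)+\phi(W')-\phi(W+W')\geq\phi(W)-L.
\]
In other words, $h_Q(U)-h_Q(W)\leq L-2Kd$.

We now work in the lattice $\cL=e^K\Lambda_W^*$, which does not depend on $y$ and is sparse by Lemma~\ref{lem:extremal}. By \eqref{eq:annihilator}, its sublattice $\Gamma=e^K\Gamma_U$ has rank $d$ and satisfies
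\[
        1\leq\det\Gamma\leq e^{L-Kd}.
\]
Hence $d\leq L/K\leq\log m\leq e^K$. If $d>0$, Minkowski's second theorem supplies independent vectors $v_1,\dots,v_d\in\Gamma$ with
\[
        |v_1|\cdots|v_d|\leq d^{d/2}\det\Gamma\leq e^L.
\]
Each factor is at least $1$, so each is at most $e^L$. If $d=0$, take the empty list.

The vector $\eta=e^Ky|_W$ belongs to $\cL$. Its length is at most $e^KT\sqrt m$, because $Q(x)\geq|x|^2$. Its distance from the span of $\Gamma$ is $e^K\|y\|_U\leq e^{K+L}$. Project $\eta$ onto that span and round the coefficients of $v_1,\dots,v_d$ to integers. This gives $\eta=\gamma+w$ with $\gamma\in\Z v_1+\dots+\Z v_d$, $w\in\cL$, and
\[
        |w|\leq e^{K+L}+de^L\leq m^{1/8},\qquad |\gamma|\leq|\eta|+|w|\leq m.
\]

Finally we count. There are at most $1+\log m$ values of $d$. Each of $v_1,\dots,v_d,w$ is a vector of $\cL$ of length at most $m^{1/8}$, and so has $\exp(O(m^{1/4}\log^2m))$ possible values by \eqref{eq:RM}. Once $v_1,\dots,v_d$ are chosen, there are at most $(2m+1)^d$ choices of $\gamma$, by packing balls of radius $1/2$ in their span. The number of possible $\eta$ is therefore $\exp(O(m^{1/4}\log^3m))\leq\exp(m^{1/3})$.
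\end{proof}

\section{Covering the solutions by affine subspaces}\label{sec:cover}

\begin{proposition}\label{prop:classes}
Let $m$ and $T$ be as in Section~\ref{sec:light}, and let $C$ be an $m\times m$ matrix. The pairs $(X,Y)$ of $m\times m$ integer matrices with entries in $[-T,T]$ and $XY=C$ can be divided into
\[
        \exp\left(O\left(m^2\,\frac{\log(2T)\log(T\log m)}{\log m}\right)\right)
\]
classes with the following property. Each class has a subspace $W\subset\R^m$ such that, for any two members $(X,Y)$ and $(X',Y')$, the rows of $X-X'$ lie in $W$ and the columns of $Y-Y'$ lie in the standard orthogonal complement $W^\perp$.
\end{proposition}

\begin{proof}
Take $K$ and $L$ from \eqref{eq:parameters}. Given $(X,Y)$, begin with $Q(x)=|x|^2$. While some column of $Y$ is not light for $Q$, take the first such column $y$, write down $y$ and its index, and replace $Q$ by $Q_y$.

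Each step lowers $\Phi_{2K}(Q)$ by more than $L$, and this potential stays in $[0,2Km]$. The procedure therefore stops after at most $2Km/L$ steps. Call the written list the \emph{record} of $(X,Y)$. Each item has at most $m(2T+1)^m$ values, so the number of records is
\begin{equation}\label{eq:records}
        \exp\bigl(O(m^2K\log(2T)/\log m)\bigr).
\end{equation}

Fix a record. It determines the final form $Q$, and we choose one $K$-extremal subspace $W$ for $Q$. For any pair with this record, every column of $Y$ is light for $Q$. By Lemma~\ref{lem:light}, the restrictions to $W$ of all $m$ columns have at most $\exp(m^{4/3})$ joint values.

Next let $(X,Y)$ and $(X',Y')$ both have this record, and let $x_i,x_i'$ be the $i$th rows of $X,X'$. If $y$ was recorded with index $j$, then $\langle x_i,y\rangle=C_{ij}=\langle x_i',y\rangle$. Consequently
\[
        Q(x_i-x_i')=|x_i-x_i'|^2\leq4T^2m.
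\]
The image of $x_i-x_i'$ in the sparse lattice $e^{-K}(\Z^m/\Lambda_W)$ thus has squared length at most $4m/\log^4m$. Holding $X'$ fixed and applying \eqref{eq:RM}, we find that $x_i$ has $\exp(O(m/\log^2m))$ possible residues modulo $\Lambda_W$. The residues of all $m$ rows have $\exp(O(m^2/\log^2m))$ joint values.

Place two pairs in the same class if they have the same record, the same column restrictions and the same row residues. These classes have the required property. Their number is again of the form \eqref{eq:records}, and $K\leq2\log(T\log m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Clear denominators, and let $p^{(1)},\dots,p^{(r)}$ be the polynomials of the system. Let $A_0=I$, and let $A_1,\dots,A_{2k}$ list the matrices $M_s$ and $M_s^T$. We can write
\[
        p^{(e)}(\bM)=\sum_{s=0}^{2k}A_sY_{se},
\]
where each $Y_{se}$ is a fixed integer combination of $A_0,\dots,A_{2k}$. Form the block matrices $X=(A_0\ \cdots\ A_{2k})$ and $Y=(Y_{se})$, and pad them with zeros to order $m=n\max(2k+1,r)$. The system now prescribes the product $XY$. Both factors are affine functions of $\bM$, and on the solutions under consideration their entries are integers of size at most $T'=O_p(T)$.

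If $n$ is bounded or $T'>m^{1/100}$, then $\log(T\log n)/\log(nT)$ is bounded below by a positive constant depending on $p$. In that case we cover the solutions by at most $(2T+1)^{kn^2}$ single points.

Otherwise apply Proposition~\ref{prop:classes} with $T'$ in place of $T$. The number of classes is bounded by \eqref{eq:cover}. Let $\cA$ be the real affine hull of the solutions in one class, with direction space $V$. Write $\dot X$ and $\dot Y$ for the linear parts of $X$ and $Y$. For $\Delta,\Delta'\in V$, the rows of $\dot X(\Delta)$ lie in $W$ and the columns of $\dot Y(\Delta')$ lie in $W^\perp$. Hence
\[
        \dot X(\Delta)\dot Y(\Delta')=0,
\]
which says that $p_2(\Delta,\Delta')=0$. It follows that $p$ is an affine function on $\cA$. Since $p=C$ on a set whose affine hull is $\cA$, we have $p=C$ throughout $\cA$.
\end{proof}

\begin{remark}\label{rem:optimal}
For the equation $MM^T=C$ the real solution set is bounded, so every subspace in the cover is a point. Put $\alpha=\log(2T+1)$, $\beta=\log(2nT^2+1)$ and $h=\lfloor n\alpha/(2\beta)\rfloor$. For large $n$ we have $n\alpha/(4\beta)\leq h\leq n$. There are $e^{\alpha hn}$ integer matrices with entries in $[-T,T]$ supported on the first $h$ rows, and they give at most $e^{\beta h^2}$ values of $MM^T$. Some $C$ therefore has at least
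\[
        e^{\alpha hn/2}\geq\exp\bigl(n^2\alpha^2/(8\beta)\bigr)
\]
solutions. When $T\geq\log n$, this matches \eqref{eq:cover} up to the constant $c$.
\end{remark}

\section{Proof of the main theorem}

Write $\lambda=\lambda_S(b)$ and $\nu=\nu_S$.

\subsection{The upper bound}
Apply Theorem~\ref{thm:cover} to $b(\bM,\bM)=C$. It gives $2^{o(n^2)}$ subspaces, uniformly in $C$, so it suffices to show that each contains at most $2^{\lambda n^2}$ tuples with entries in $S$.

Fix one of the subspaces, and let $V$ be the $\Q$-span of the differences of these tuples. Then $b(\Delta,\Delta')=0$ for all $\Delta,\Delta'\in V$. Let $\mathcal R\subset(\Q^k)^n$ be spanned by all rows of all arrays in $V$, and let $\mathcal C\subset(\Q^k)^n$ be spanned by all their columns. By bilinearity,
\begin{equation}\label{eq:rowcol}
        \sum_{j=1}^n b(u_j,v_j)=0\qquad(u\in\mathcal R,\ v\in\mathcal C).
\end{equation}
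For $1\leq j\leq n$, define
\begin{align*}
        P_j&:=\{u_j:u\in\mathcal R,\ u_1=\dots=u_{j-1}=0\},\\
        P_j'&:=\{v_j:v\in\mathcal C,\ v_{j+1}=\dots=v_n=0\}.
\end{align*}
For such $u$ and $v$, only the $j$th term of \eqref{eq:rowcol} can be nonzero. Hence $(P_j,P_j')$ is admissible.

Reveal the entries of $\bM$ row by row from the bottom, moving from left to right within each row. Suppose that two of our tuples agree at all positions before $(i,j)$. Their difference $\Delta$ vanishes to the left of $(i,j)$ in row $i$ and below $(i,j)$ in column $j$, so $\Delta_{ij}\in P_i'\cap P_j$. Given the earlier entries, $\bM_{ij}$ therefore has at most $\nu(P_i'\cap P_j)$ values. The number of tuples is at most
\[
        \prod_{i,j=1}^n\nu(P_i'\cap P_j)\leq2^{\lambda n^2},
\]
where we used \eqref{eq:lambda} for the law of $(P_j,P_j')$ with $j$ uniform.

\subsection{The lower bound}
Fix finitely many admissible pairs $(P_\tau,P_\tau')$ with probabilities $\pi_\tau$, and let $\lambda'$ be the corresponding expectation in \eqref{eq:lambda}. For all $\sigma,\tau$ choose $a_{\sigma\tau}\in\Q^k$ so that
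\[
        S_{\sigma\tau}:=S^k\cap\bigl(a_{\sigma\tau}+(P_\sigma'\cap P_\tau)\bigr)
\]
has $\nu(P_\sigma'\cap P_\tau)$ elements. For a large integer $h$, partition $\{1,\dots,h\}$ into sets $I_\tau$ of size $\pi_\tau h+O(1)$. Let $\cF$ consist of the $h\times h$ arrays $u$ with $u_{ij}\in S_{\sigma\tau}$ whenever $i\in I_\sigma$ and $j\in I_\tau$. Then $|\cF|=2^{\lambda'h^2+O(h)}$.

The \emph{profile} of $u$ is the list of all sums $\sum_{j\in I_\tau}u_{ij}$ and $\sum_{j\in I_\tau}u_{ji}$, over all $i$ and $\tau$. Take $u,u'\in\cF$ and indices $i\in I_\sigma$, $j\in I_\tau$, $l\in I_\rho$. Then $u_{ij}-a_{\sigma\tau}\in P_\tau$ and $u'_{jl}-a_{\tau\rho}\in P_\tau'$, so admissibility gives
\[
        b(u_{ij},u'_{jl})=b(u_{ij},a_{\tau\rho})+b(a_{\sigma\tau},u'_{jl})-b(a_{\sigma\tau},a_{\tau\rho}).
\]
Summing over $j$ shows that $b(u,u')$ depends only on the two profiles. There are $2^{O(h\log h)}$ profiles. Taking the most common one, we obtain a family $\cF'$ and an array $C$ with
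\[
        |\cF'|\geq2^{(\lambda'-o(1))h^2},\qquad b(u,u')=C\quad(u,u'\in\cF').
\]
With $h=n$, this gives $\max_CZ_n(C)\geq2^{(\lambda'-o(1))n^2}$.

Now let $S=-S$ and $h=n/2$. For any four members $u^{11},u^{12},u^{21},u^{22}$ of $\cF'$, the array
\[
        \bM=\begin{pmatrix}u^{11}&-u^{12}\\u^{21}&-u^{22}\end{pmatrix}
\]
has entries in $S^k$, and each block of $b(\bM,\bM)$ equals $\pm(C-C)=0$. Hence
\[
        Z_n(0)\geq|\cF'|^4\geq2^{(\lambda'-o(1))n^2}.
\]
Since $\lambda'$ can be arbitrarily close to $\lambda$, Theorem~\ref{thm:main} follows. \qed

\subsection{Evaluating the exponent}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For $S=\{\pm1\}$ we have $\log_2\nu(U)\leq\dim U$, with equality for coordinate subspaces. Giving probability $1/2$ to each of $(0,\Q^k)$ and $(\Q^k,0)$ shows that $\lambda\geq k/4$ for every $b$.

Commutation corresponds to $b(u,v)=u\wedge v$. The single pair $(\Q e_1,\Q e_1)$ gives $\lambda\geq1$. In any admissible pair, either $P=0$, or $P'=0$, or $P=P'$ is a line. Put $s=\mathbb P(P=0)$, $t=\mathbb P(P\neq0,\ P'=0)$ and $w=1-s-t$. Then
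\[
        \mathbb E\dim(P_1'\cap P_2)\leq kst+sw+wt+w^2\leq\tfrac k4(1-w)^2+w.
\]
The last expression is convex in $w\in[0,1]$, so it is at most $\max(1,k/4)$. Thus $\lambda=\max(1,k/4)$.

The sum of squares corresponds to $b(u,v)=\langle u,v\rangle$, for which admissibility means $P'\subset P^\perp$. Let $\Pi_i$ be the orthogonal projection onto $P_i$, and let $\Pi=\mathbb E\Pi_1$. Then
\[
        \mathbb E\dim(P_1'\cap P_2)\leq\mathbb E\tr\bigl((I-\Pi_1)\Pi_2\bigr)=\tr(\Pi-\Pi^2)\leq k/4,
\]
so $\lambda=k/4$. In both cases, divide $Z_n(0)$ by $2^{kn^2}$.
\end{proof}

\section{The spectrum of a normal sign matrix}

\subsection{Affine spaces of normal matrices}

\begin{lemma}\label{lem:normal}
Let $M$ be a real $n\times n$ matrix and $V$ a linear space of real $n\times n$ matrices. Suppose that every matrix in $M+V$ is normal, and that $\Delta\Delta'^T=\Delta^T\Delta'$ for all $\Delta,\Delta'\in V$. Then
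\[
        \dim V\leq\tfrac12n\,\ell(M)+n.
\]
\end{lemma}

\begin{proof}
We use row vectors. For $u,u'\in\R^n$ and $\Delta,\Delta'\in V$, the hypothesis gives
\[
        \langle u\Delta,u'\Delta'\rangle=\langle u\Delta^T,u'\Delta'^T\rangle.
\]
The assignment $u\Delta\mapsto u\Delta^T$ therefore extends to an isometry of $\R^n$. That is, there is an orthogonal matrix $U$ such that
\begin{equation}\label{eq:U}
        \Delta^T=\Delta U\qquad(\Delta\in V).
\end{equation}
The term linear in $t$ in the normality equation for $M+t\Delta$ reads
\[
        M\Delta^T+\Delta M^T-M^T\Delta-\Delta^TM=0.
\]
Suppose that $v\in\mathbb C^n$ satisfies $vM=zv$. Normality gives $vM^T=\bar zv$. Multiplying the last display on the left by $v$ and using \eqref{eq:U}, we obtain
\begin{equation}\label{eq:pencil}
        v\Delta\,B(z)=0,\qquad B(z):=zU-\bar zI+M^T-UM.
\end{equation}

Let $\kappa(z)$ be the nullity of $B(z)$, and put $F(x,y)=\det B(x+iy)$. This complex polynomial has degree exactly $n$, since its degree-$n$ part $\det(zU-\bar zI)$ is nonzero whenever $z\neq0$ and $\bar z/z$ is not an eigenvalue of $U$. At any point $z$, constant row operations make $\kappa(z)$ rows of $B$ vanish, so $\ord_zF\geq\kappa(z)$. Applying the definition of $\ell(M)$ to the real polynomial $F\bar F$, of degree $2n$, gives
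\begin{equation}\label{eq:kappa}
        \sum_{i=1}^n\kappa(z_i)\leq n\,\ell(M).
\end{equation}

Decompose $\R^n$ orthogonally into subspaces $E_1,E_2,\dots$. Each is spanned either by a real eigenvector $v$ of $M$, or by the real and imaginary parts of an eigenvector $v$ with nonreal eigenvalue. Write the elements of $V$ in the corresponding block form, and let $R_a$ be the space of their $a$th block rows. The $a$th block row of $\Delta$ is determined by $v\Delta$. By \eqref{eq:pencil}, the real dimension of $R_a$ is at most $\kappa(z)$ in the first case, and at most $2\kappa(z)=\kappa(z)+\kappa(\bar z)$ in the second. Hence \eqref{eq:kappa} yields
\[
        \sum_a\dim R_a\leq n\,\ell(M).
\]

By \eqref{eq:U}, the $a$th block row of $\Delta$ determines its $a$th block column. So there is a linear map $f_a$ on $R_a$ that returns the blocks $\Delta_{ac}$ and $\Delta_{ca}$ with $c<a$. Together these maps recover all of $\Delta$ except the diagonal blocks, which have at most $2n$ entries. Thus
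\[
        \dim V\leq2n+\sum_a\rank f_a.
\]
On the other hand, if the block rows of $\Delta$ before the $a$th vanish, then so do the corresponding block columns, and the $a$th block row lies in $\ker f_a$. Thus
\[
        \dim V\leq\sum_a\dim\ker f_a.
\]
Adding the two inequalities gives $2\dim V\leq2n+n\,\ell(M)$.
\end{proof}

\subsection{Counting by spectral shape}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Cover the normal matrices in $S^{n\times n}$ by $2^{o(n^2)}$ affine spaces, using Theorem~\ref{thm:cover}. By Lemma~\ref{lem:normal}, any of these spaces that contains a matrix with $\ell(M)\leq\theta n$ has dimension at most $\theta n^2/2+n$. It therefore contains at most $|S|^{\theta n^2/2+n}$ points of $S^{n\times n}$. This proves the upper bound.

For the converse, write $n=qh$ and let $R$ be the cyclic shift matrix of order $q$. Build $M$ from $q\times q$ blocks $M_{ac}$, $1\leq a,c\leq h$. For $a<c$, let the $M_{ac}$ be independent uniform circulant sign matrices, and put $M_{ca}=(M_{ac}R)^T$. Let each diagonal block be the all-ones matrix. Then $M$ commutes with $I_h\otimes R$ and $M^T=M(I_h\otimes R)$, so $M$ is normal. The number of possible $M$ is
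\[
        2^{q\binom h2}=2^{n^2/(2q)-n/2}.
\]

Diagonalizing $R$ splits $M$ into $h\times h$ matrices $M(\zeta)$, one for each $q$th root of unity $\zeta$, with $M(\zeta)^*=\zeta M(\zeta)$. Hence $\zeta^{1/2}M(\zeta)$ is Hermitian. Its diagonal is constant, and its entries above the diagonal are independent, identically distributed, bounded and centered, with variance $q$. By Wigner's semicircle law \cite[Theorem 2.5]{BS}, its rescaled spectral measure converges in probability to a measure without atoms. So for a proportion $1-o(1)$ of our matrices, the largest eigenvalue multiplicity $\mu$ of $M$ is $o(n)$.

The spectrum of $M(\zeta)$ lies on the line $\zeta^{-1/2}\R$, and these $q$ lines are distinct. Degree and order of vanishing are additive under products, so in computing $\ell(M)$ we may take $G$ irreducible. If $G$ defines one of the $q$ lines, then $\sum_i\ord_{z_i}G\leq h+\mu$. Otherwise $G$ restricts to a nonzero polynomial on each line, and $\sum_i\ord_{z_i}G\leq q\mu\deg G$. Thus $\ell(M)\leq n/q+o(n)$ whenever $\mu=o(n)$.
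\end{proof}

\begin{corollary}\label{cor:curves}
Fix $0<\theta\leq1$, and let $n$ be large.
\begin{enumerate}
\item All but $2^{\theta n^2}$ normal sign matrices have at least $\theta^2n/4$ eigenvalues on a real algebraic curve of degree at most $2/\theta$.
\item Let $\omega$ be a probability measure on $\mathbb C$ that gives mass zero to every real algebraic curve, such as the uniform measure on a disk. Then $\omega$ has a weak neighborhood, independent of $n$, that contains the empirical spectral measure of $M/\sqrt n$ for at most $2^{\theta n^2}$ normal sign matrices $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Theorem~\ref{thm:normal} allows us to assume $\ell(M)>\theta n$. Choose an irreducible $G\in\R[x,y]$ of degree $d$ with $\sum_i\ord_{z_i}G>\theta nd$. Such a $G$ is squarefree over $\mathbb C$. B\'ezout's theorem, applied to $G$ and a generic directional derivative, gives
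\[
        \sum_z\ord_zG\,(\ord_zG-1)\leq d(d-1).
\]
Let $e$ be the number of eigenvalues on the curve $G=0$, counted with multiplicity, and let $\mu$ be the largest multiplicity. The squares of the multiplicities sum to at most $\mu n$, so the Cauchy--Schwarz inequality gives
\[
        \theta nd<\sum_i\ord_{z_i}G\leq e+d\sqrt{\mu n}.
\]
If $\mu\geq\theta^2n/4$, take any line through an eigenvalue of multiplicity $\mu$. Otherwise $e>\theta nd/2$. Since $e\leq n$, this forces $d<2/\theta$, and the curve $G=0$ has the required properties.

For (2), it suffices by (1) to find a neighborhood of $\omega$ in which no measure gives mass at least $\theta^2/4$ to a curve of degree at most $2/\theta$. If there were none, we could find measures $\omega_j\to\omega$ and polynomials $G_j$ of degree at most $2/\theta$, with unit coefficient vectors, such that $\omega_j(G_j=0)\geq\theta^2/4$. Along a subsequence, $G_j$ converges locally uniformly to a nonzero polynomial $G$. The law of $G_j$ under $\omega_j$ then converges weakly to the law of $G$ under $\omega$. Hence $\omega(G=0)\geq\theta^2/4$, a contradiction.
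\end{proof}

\begin{remark}
Curves cannot be replaced by lines in the definition of $\ell(M)$. Let $H$ be a symmetric matrix of order $n/4$ with entries in $\{0,\pm1\}$, and put
\[
 A=\begin{pmatrix}H&I\\I&0\end{pmatrix},\qquad
 A^{-1}=\begin{pmatrix}0&I\\I&-H\end{pmatrix},\qquad
 M=\begin{pmatrix}A&-A^{-1}\\A^{-1}&A\end{pmatrix}.
\]
This gives at least $3^{n^2/32}$ normal matrices with entries in $\{0,\pm1\}$, all with spectrum on the hyperbolas $xy=\pm1$. For most $H$ the multiplicities are $o(n)$, by the semicircle law, and then every line contains only $o(n)$ eigenvalues of $M$.
\end{remark}

\end{document}
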